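\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\same}{same}

\title{The slowest graphs for neutral evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $T$ be the number of steps until one type takes over a connected
graph of order $n$ in the neutral Moran process. Iwamasa and Masuda
proposed that double stars are slowest under birth--death updating and
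barbells under death--birth updating, and Brewster et al.\ asked whether
slower families exist. We determine the worst-case tail of $T$. Up to a
constant factor, the maximum of $\PP(T>s)$ is $\exp(-(16+o(1))s/n^4)$
for the first rule and $\exp(-(54+o(1))s/n^4)$ for the second. In
particular, the largest mean has order $n^4$. For birth--death updating
and large $n$, the balanced double star is the unique graph with the
smallest decay rate, and for all $s\ge Cn^4$ only double stars maximize
$\PP(T>s)$. The proofs use a trace inequality that bounds the relaxation
time of any reversible voter model by the spectrum of a single walk.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $G$ be a connected simple graph of order $n\ge3$ whose vertices
initially carry $n$ different types. Under \emph{birth--death} updating,
also called the invasion process, each step copies the type of a
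uniformly random vertex to a uniformly random neighbor. Under
\emph{death--birth} updating, which is the voter model, a uniformly
random vertex adopts the type of a uniformly random neighbor.
The \emph{absorption time} $T$ is the number of steps until one type
remains. Put
\[
 \gamma(G)=1-\lim_{s\to\infty}\PP_G(T>s)^{1/s},\qquad
 t_\varepsilon(G)=\min\{s:\PP_G(T>s)\le\varepsilon\}.
\]
Thus $\gamma(G)$ is the rate at which diversity is eventually lost.
Up to normalization, its reciprocal is the eigenvalue effective
population size~\cite{Ewens}.

A \emph{double star} is a tree with exactly two nonleaf vertices. In the
balanced double star $D_n$ their degrees are $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$. A \emph{barbell} consists of two equal cliques joined
by a path.

From computations and heuristic estimates, Iwamasa and Masuda~\cite{IM}
proposed that the mean absorption time is largest on a double star under
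birth--death updating and on a barbell under death--birth updating.
Brewster, Svoboda, Roscow, Chatterjee, Tkadlec and Nowak~\cite{BSRCTN}
proved that $\EE T=\Omega(n^4)$ on these two families. Their upper bounds
for arbitrary graphs were $O(n^6\log n)$ and $O(n^5\log n)$,
respectively, and they left the following question open.

\begin{problem}[Brewster et al.]
\label{prob:main}
Close these gaps. Is there a family of graphs slower than the double
stars under birth--death updating, or slower than the barbells under
death--birth updating?
\end{problem}

Both candidates have two large parts that quickly become homogeneous and
then seldom influence each other. A general graph may have many such
parts on many time scales, and all $n$ ancestral lineages must be
followed at once. We reduce the tail of $T$ to a quantity that depends
on one lineage only and can be computed from effective resistances.

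Our first result gives the worst-case tail with the sharp constant in
the exponent. Extrema over $G$ range over connected graphs of order $n$,
and $\gamma_n=\min_G\gamma(G)$.

\begin{theorem}
\label{thm:tail}
Let $c=16$ for birth--death updating and $c=54$ for death--birth
updating. Then $\gamma_n=(c+o(1))n^{-4}$, and this value is attained
asymptotically by double stars and barbells, respectively. There is an
absolute constant $C$ such that, for all large $n$ and all integers
$s\ge0$,
\[
 (1-\gamma_n)^s\le\max_G\PP_G(T>s)\le Ce^{-(1-1/n)\gamma_ns}.
\]
Consequently $\max_G\EE_GT=\Theta(n^4)$, and if
$\varepsilon=\varepsilon_n\to0$, then
\[
 \max_Gt_\varepsilon(G)=(1+o(1))\,\frac{n^4}{c}\log\frac1\varepsilon .
\]
\end{theorem}

For birth--death updating we identify the extremal graphs.

\begin{theorem}
\label{thm:exact}
There is an absolute constant $C$ such that the following statements
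hold under birth--death updating for every connected graph $G$ of order
$n\ge C$.
\begin{enumerate}
\item If $G\not\cong D_n$, then
$1/\gamma(G)<1/\gamma(D_n)=n^4/16+O(n^2)$.
\item Suppose $\PP_G(T>s)\ge\PP_{D_n}(T>s)$. If $s\ge Cn^4$, then $G$ is
a double star. If $s\ge Cn^5$, then $G\cong D_n$.
\end{enumerate}
In particular, $t_\varepsilon$ is maximized by a double star whenever
$\varepsilon$ is below an absolute constant.
\end{theorem}

Theorem~\ref{thm:tail} answers Problem~\ref{prob:main}, and the two
theorems confirm the graphs proposed in~\cite{IM} for the tail of $T$.
They do not give the leading constant of the largest mean or the graph
attaining it; that form of the prediction remains open.
The upper bounds of Theorem~\ref{thm:tail} apply to every initial
configuration, since identifying types can only decrease $T$. The initial
configuration in~\cite{IM} is a random balanced assignment of two types.
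It distinguishes any two vertices with probability at least $1/2$, so it
changes each tail probability by a factor of at most two and leaves
$\gamma(G)$ unchanged.

The $O(n^6)$ bound for the neutral birth--death process with two types is
due to D\'iaz et al.~\cite{DGMRSS}. For a fixed fitness other than one,
Goldberg, Lapinskas and Richerby~\cite{GLR} proved an $n^{3+o(1)}$ bound.
The equal mixture of the two rules has mean absorption time $O(n^4)$ for
two types~\cite{BHMN}. The closest general result is Oliveira's
theorem~\cite{Oliveira} that reversible walks coalesce in expected time
at most a constant times the largest hitting time. Together with the
elementary estimate \eqref{eq:H-cubic} below, it already yields the order
$n^4$ of the mean. The sharp constants and the extremal graphs require
the further arguments given here.

The proof runs as follows. Two lineages, killed when they meet, have a
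smallest eigenvalue $\mu$, and $\gamma(G)=\mu/n$. An adaptation of
Oliveira's argument shows that the other lineages affect the tail by only
a constant factor. A function of two variables that vanishes on the
diagonal has trace zero. Using just this constraint, we prove
\[
 \frac1\mu\le K,\qquad
 \frac1\mu\le\frac1{\lambda_2}+\frac{K'}4(1+\lambda_2K'),
\]
where $\lambda_2$ and $K$ are the spectral gap and Kemeny's constant of
one lineage, and $K'=K-1/\lambda_2$. The first inequality gives the
constants $16$ and $54$. Under birth--death updating it also forces an
almost extremal graph to consist of two adjacent hubs, their leaves, and
$o(n)$ other vertices. The second inequality is sharp to second order on
$D_n$, which allows us to show that even one other vertex increases $\mu$.

Section~\ref{sec:lineages} proves the general tail bound and
Section~\ref{sec:trace} the trace inequality.
Section~\ref{sec:resistance} estimates $K$ for the two rules.
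Section~\ref{sec:hubs} analyzes graphs with two hubs, and
Section~\ref{sec:comparison} deduces the theorems.

We write $d_x$ for the degree of $x$ and use natural logarithms.
Asymptotic statements about $G$ refer to sequences of graphs with
$n\to\infty$. We often use the fact that a vertex has at most three
neighbors on any shortest path. Standard facts about reversible chains
can be found in~\cite{AF}.

\section{Lineages and a uniform tail bound}
\label{sec:lineages}

\subsection{Networks and duality}

Consider a connected network on an $n$-element set $V$, with symmetric
conductances $c_{xy}$ and masses $m_x>0$. Its continuous-time walk jumps
from $x$ to $y$ at rate $q_{xy}=c_{xy}/m_x$. Write $M=m(V)$ and
$\pi=m/M$. Let $-L$ be the generator, $p_t$ the transition kernel, and
$\cE(f)=\langle f,Lf\rangle_\pi$. Choose an orthonormal eigenbasis
$\psi_1=1,\psi_2,\ldots,\psi_n$ of $L$ in $L^2(\pi)$, with eigenvalues
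$0=\lambda_1<\lambda_2\le\cdots\le\lambda_n$.

The effective resistance $R$ is a metric, with $R(x,y)\le1/c_{xy}$ and
$|f(x)-f(y)|^2\le MR(x,y)\cE(f)$. If $\tau_x$ is the hitting time of $x$,
then
\begin{equation}
 \EE_x\tau_y+\EE_y\tau_x=MR(x,y),\qquad
 \int_0^\infty\Bigl(\frac{p_t(x,x)}{\pi_x}-1\Bigr)dt=\EE_\pi\tau_x .
 \label{eq:hitting}
\end{equation}
Kemeny's constant is
\begin{equation}
 K=\sum_{i\ge2}\frac1{\lambda_i}
  =\frac1M\sum_{\{x,y\}}m_xm_yR(x,y),
 \label{eq:kemeny}
\end{equation}
where the last sum is over unordered pairs.

Let $L_2$ be the compression of $L\otimes I+I\otimes L$ to the functions
on $V\times V$ that vanish on the diagonal. It describes two independent
walks killed when they meet. Denote its smallest eigenvalue by $\mu$, and
put $\theta=1/\mu$. By Perron--Frobenius and symmetrization, $\mu$ has a
symmetric nonnegative eigenfunction $\varphi$ with $\max\varphi=1$.
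Finally, start coalescing walks from all points of $V$. Let $N_t$ be their
number at time $t$, and let $\sigma$ be the first time that $N_t=1$.

The two update rules correspond to the following weights on the vertices
and edges of $G$; compare~\cite{SAR}:
\[
 \text{birth--death:}\quad m_x=\frac1{d_x},\ \ c_{xy}=\frac1{d_xd_y};
 \qquad
 \text{death--birth:}\quad m_x=d_x,\ \ c_{xy}=1.
\]
In both cases
\begin{equation}
 MR(x,y)\le3n^3\qquad(x,y\in V).
 \label{eq:H-cubic}
\end{equation}
For the second rule, $M\le n^2$ and $R\le n$. For the first, $M\le n$,
and $R\le3n^2$ because the degrees on a shortest path sum to at most $3n$.

\begin{lemma}[Duality]
\label{lem:duality}
For either rule, $\gamma(G)=\mu/n$ and
$\PP_G(T>s)\ge(1-\gamma(G))^s$. If $s\ge3$ and
$\eta_s=\sqrt{2(\log s)/s}$, then
\begin{equation}
 \PP_G(T>s)\le\frac{s}{s-1}\,
 \PP\bigl(\sigma>(1-\eta_s)s/n\bigr).
 \label{eq:poisson}
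\end{equation}
\end{lemma}

\begin{proof}
In each step, $x$ receives the type of $y$ with probability $q_{xy}/n$.
Reading the independent steps backwards gives the usual duality
\cite[Chapter~14]{AF}. Start one lineage at each vertex, and at each step
draw $(x,y)$ with probability $q_{xy}/n$ and move all lineages at $x$ to
$y$. Then $T$ has the law of the number of steps until all lineages
have merged.

Two lineages killed on meeting have the nonnegative self-adjoint
transition matrix $I-L_2/n$, whose spectral radius is $1-\mu/n$. A pair
started at a maximum of $\varphi$ survives $s$ steps with probability at
least $(1-\mu/n)^s$. A union bound over pairs shows that this is also the
exponential rate of $\PP_G(T>s)$.

Performing the steps at the times of an independent Poisson process of
rate $n$ produces the continuous-time system. Let $t=(1-\eta_s)s/n$.
If more than $s$ steps are needed and at most $s$ occur by time $t$, then
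$\sigma>t$. By the Chernoff bound, more than $s$ steps occur by time $t$
with probability at most $e^{-\eta_s^2s/2}=1/s$.
\end{proof}

\subsection{Reducing the number of lineages}

The next two lemmas are versions of the meeting-time lemma and the
deletion scheme of Oliveira~\cite{Oliveira}. We prove the forms that we
need. A \emph{trajectory} is a deterministic right-continuous step
function of time. It is allowed to take values outside $V$.

\begin{lemma}[Meeting a trajectory]
\label{lem:meeting}
Suppose $MR(x,y)\le H$ for all $x,y$.
\begin{enumerate}
\item For all $x,y$ and $t>0$, one has $|p_t(x,y)/\pi_y-1|\le H/t$.
\item If a trajectory spends time $r$ in $V$ during an interval, a
stationary walk avoids it on that interval with probability at most
$e^{-r/H}$.
\item Let $0<\delta\le1$. On an interval of length $\delta H$ contained
in $[2H,\infty)$, a walk with any starting point meets a given
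trajectory in $V$ with probability at least $\delta/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $p_t(x,x)/\pi_x-1$ is nonnegative and decreasing, and its
integral is at most $H$ by \eqref{eq:hitting}. This proves (1) for $x=y$.
The spectral expansion and Cauchy--Schwarz give the general case.

The Green matrix of the walk killed at $y$ is nonnegative and has row sums
$\EE_x\tau_y\le H$. The killed semigroup at time $t$ therefore has norm at
most $e^{-t/H}$ on $L^2(\pi)$. The probability in (2) equals
$\langle1,Q_1\cdots Q_k1\rangle_\pi$, where each $Q_i$ is a killed or
unkilled semigroup, run for one constant piece of the trajectory.
Multiplying the norms proves (2). In (3), the law of the walk at the start
of the interval dominates $\pi/2$. The meeting probability is thus at
least $(1-e^{-\delta})/2\ge\delta/4$.
\end{proof}

\begin{lemma}[Deletion scheme]
\label{lem:deletion}
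Start independent walks, labeled $1,\ldots,n$, at the points of $V$. Let
$B_j$ consist of those with labels in $[2^j,2^{j+1})$, and call $B_j$
complete if it has $2^j$ members. Let $I_0,I_1,\ldots$ be disjoint
subintervals of $[0,t]$, with $I_{j+1}$ preceding $I_j$. Suppose that, for
every complete $B_j$ and every trajectory in $V$, the probability that no
walk of $B_j$ meets the trajectory during $I_j$ is at most $\rho_j$. Then
\[
 \EE N_t\le1+\sum_{j\ge0}2^{j+1}\rho_j .
\]
\end{lemma}

\begin{proof}
Delete a walk of $B_{j+1}$ when it first meets a walk of $B_j$ during
$I_j$. If $B_{j+1}$ is nonempty, then $B_j$ is complete, and none of its
members is deleted before $I_j$ ends. Conditioning on the path of a walk
in $B_{j+1}$ shows that it survives with probability at most $\rho_j$.

Now give each walk a token at time zero. When a token arrives at a point
that holds another token, discard the arriving one. When a walk holding a
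token is deleted, pass the token to the walk that it met. The tokens
occupy distinct points, each jumps at the rates $q_{xy}$, and two merge on
meeting. Hence they form a copy of the coalescing system. They are never
more numerous than the surviving walks.
\end{proof}

\begin{proposition}[Uniform tail bound]
\label{prop:tail}
There is an absolute constant $C_0$ such that, if $MR(x,y)\le H$ for all
$x,y$, then
\[
 \PP(\sigma>t)\le C_0e^{-\mu(t-7H)}\qquad(t\ge7H).
\]
\end{proposition}

\begin{proof}
Place intervals $I_j$ of length $2^{-j/2}H$ in $[2H,6H]$. By
Lemma~\ref{lem:meeting}(3) we may take $\rho_j=\exp(-2^{j/2}/4)$, so
$\EE N_{6H}$ is bounded by an absolute constant.

After time $H$, two independent walks have joint density at most $4$ with
respect to $\pi\otimes\pi$. The probability that they have not met by time
$H+r$ is therefore at most
$4\langle1,e^{-rL_2}1\rangle\le4e^{-\mu r}$. Fix one of the lineages
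present at time $6H$, apply this bound to it and each of the other
$N_{6H}-1$ lineages, and sum.
\end{proof}

\section{A trace inequality}
\label{sec:trace}

The results of this section hold for every connected network with at
least three points.

\begin{theorem}[Trace inequality]
\label{thm:trace}
Put $K'=K-1/\lambda_2$. Then
\begin{equation}
 \frac1{\lambda_2}\le\theta\le K,\qquad
 \theta\le\frac1{\lambda_2}+\frac{K'}4(1+\lambda_2K').
 \label{eq:trace}
\end{equation}
\end{theorem}

\begin{proof}
The function $\psi_2(x)-\psi_2(y)$ vanishes on the diagonal and has
Rayleigh quotient $\lambda_2$. This gives the lower bound.

Write $t_i=1/\lambda_i$. We claim that $\theta\le t$ whenever
\begin{equation}
 t\ge t_2,\qquad \sum_{i\ge2}\frac{t_i}{2t-t_i}\le1.
 \label{eq:secular}
\end{equation}
Let $F=\sum_{i,j}F_{ij}\,\psi_i\otimes\psi_j$ vanish on the diagonal. Then
\[
 \sum_iF_{ii}=\sum_x\pi_xF(x,x)=0.
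\]
Cauchy--Schwarz and \eqref{eq:secular} give
$F_{11}^2\le\sum_{i\ge2}(2t\lambda_i-1)F_{ii}^2$. Also
$t(\lambda_i+\lambda_j)\ge1$ when $i\ne j$. Hence
\[
 t\langle F,L_2F\rangle-\|F\|^2
 =\sum_{i,j}\bigl(t(\lambda_i+\lambda_j)-1\bigr)F_{ij}^2\ge0,
\]
which proves the claim.

The value $t=K$ satisfies \eqref{eq:secular}, since $2K-t_i\ge K$.
Next let $t=t_2+z$ with $z=K'/4+K'^2/(4t_2)$. The term $i=2$ in
\eqref{eq:secular} equals $1-2z/(t_2+2z)$, and the other terms sum to at
most $K'/(2t-t_3)$. Since $t_3\le K'$,
\[
 2z(2t-t_3)-K'(t_2+2z)
 \ge4zt_2+4z^2-4zK'-K't_2=(K'-2z)^2\ge0.
\]
Thus \eqref{eq:secular} holds for this value as well.
\end{proof}

Fix distinct points $u,v$, and put
\[
 h(x)=\PP_x(\tau_v<\tau_u),\qquad Z_{u,v}=MR(u,v)\Var_\pi(h).
\]
Cai, Chen and Zhang~\cite[Theorem~2.1]{CCZ} showed that
$1/\lambda_2-Z_{u,v}$ lies between zero and the inverse of the smallest
eigenvalue of the walk killed at $\{u,v\}$. Their harmonic decomposition
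also bounds the trace $K$. Below, $R(x,\{u,v\})$ is the resistance from
$x$ after $u$ and $v$ are identified.

\begin{lemma}[Two-boundary trace estimate]
\label{lem:two-boundary}
One has
\[
 Z_{u,v}\le\frac1{\lambda_2}\le K
 \le Z_{u,v}+\sum_{x\ne u,v}m_xR(x,\{u,v\}).
\]
\end{lemma}

\begin{proof}
Since $\cE(h)=1/(MR(u,v))$, we have $Z_{u,v}=\Var_\pi(h)/\cE(h)$. The
first inequality is the Rayleigh principle.

On functions modulo constants, $\cE$ is an inner product, and $K$ is the
trace of the quadratic form $\Var_\pi$ with respect to it. This space is
the direct sum of the span of $h$ and the space $U$ of functions vanishing
at $u$ and $v$. The sum is orthogonal because $h$ is harmonic off
$\{u,v\}$. The first summand contributes $Z_{u,v}$ to the trace. On $U$ we
use $\Var_\pi(f)\le\sum_x\pi_xf(x)^2$. The trace of the form $f(x)^2$ on
$U$ is $\sup_{f\in U\setminus\{0\}}f(x)^2/\cE(f)=MR(x,\{u,v\})$.
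\end{proof}

\section{Resistance bounds for the two rules}
\label{sec:resistance}

For each rule we bound $R$ by a tree metric and a small error. Suppose
that sets $S_e\subset V$ and numbers $r_e,\delta\ge0$ satisfy
\begin{equation}
 R(x,y)\le\delta+\sum_{e:\ S_e\text{ separates }x,y}r_e
 \qquad(x,y\in V).
 \label{eq:tree-metric}
\end{equation}
Then \eqref{eq:kemeny} gives
\begin{equation}
 K\le\frac{M\delta}2+\sum_er_e\,\frac{m(S_e)\,m(V\setminus S_e)}M .
 \label{eq:tree-kemeny}
\end{equation}

\subsection{Death--birth updating}

Here the lineage is a simple random walk. Aldous and
Fill~\cite[Chapter~6]{AF} predicted the extremal value $n^3/54$ for both
$K$ and $1/\lambda_2$, and Aksoy, Chung, Tait and Tobin~\cite{ACTT}
established it for $1/\lambda_2$. We need the bound for $K$ as an input
to Theorem~\ref{thm:trace}, and include a proof.

\begin{lemma}
\label{lem:db}
Under death--birth updating, $K\le n^3/54+O(n^{5/2})$. The barbell with
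cliques of order $\lfloor n/3\rfloor$ has $\theta\ge n^3/54-O(n^2)$.
\end{lemma}

\begin{proof}
Call a vertex large if its degree is at least $\sqrt n$. Consider the
subgraph formed by the edges with a large endpoint. Let its components
have orders $a_1,\ldots,a_k$, with sum $a$. Each $a_i$ exceeds $\sqrt n$,
so $k\le\sqrt n$. A shortest path in the $i$th component has at most
$3a_i/\sqrt n$ large vertices, hence at most $6a_i/\sqrt n$ edges.

Contract these components and take a spanning tree of the resulting graph.
It has at most $n-a+\sqrt n$ edges. Their fundamental cuts $S_e$ satisfy
\eqref{eq:tree-metric} with $r_e=1$ and $\delta=6\sqrt n$.

Suppose the components on the two sides of one cut have total orders $b$
and $a-b$. A large vertex has all its neighbors in its own component.
The two sides therefore have masses at most $b^2+n^{3/2}$ and
$(a-b)^2+n^{3/2}$. The function $xy/(x+y)$ is increasing and $1$-Lipschitz
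in each variable, and it is at most $\sqrt{xy}/2$. Thus
\[
 \frac{m(S_e)\,m(V\setminus S_e)}M
 \le\frac{b(a-b)}2+2n^{3/2}\le\frac{a^2}8+2n^{3/2}.
\]
Now apply \eqref{eq:tree-kemeny} and $(n-a)a^2\le4n^3/27$.

In the barbell, let $u,v$ be the clique vertices at the ends of the path.
Then $M=2n^2/9+O(n)$, $R(u,v)=n/3+O(1)$, and $\Var_\pi(h)=1/4+O(1/n)$.
The lower bound follows from $\theta\ge1/\lambda_2\ge Z_{u,v}$.
\end{proof}

\subsection{Birth--death updating}

\begin{proposition}
\label{prop:bd}
Under birth--death updating, $K\le n^3/16+O(n^{17/6})$. If
$K\ge(1/16-o(1))n^3$, then $G$ has two adjacent vertices, each with
$(1/2+o(1))n$ pendant leaves.
\end{proposition}

\begin{proof}
Now call a vertex large if its degree is at least $\Delta=n^{5/6}$.
Examine the large vertices in order of nonincreasing degree. If a vertex
has at least $\sqrt n$ common neighbors with an earlier center, assign it
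to one such center. Otherwise make it a new center, assigned to itself.
Let $z_1,\ldots,z_k$ be the centers in order, and put
$\Lambda=\sum_id_{z_i}$. The degrees of any $j$ centers sum to at most
$n+\binom j2\sqrt n$. For large $n$ this excludes
$j=\lceil2n^{1/6}\rceil$, so
\[
 k\le2n^{1/6},\qquad \Lambda\le n+2n^{5/6}.
\]
If $x\ne z$ is assigned to $z$, then $d_x\le d_z$. The two vertices are
joined by at least $\sqrt n$ disjoint two-edge paths, each of resistance
at most $2n^2$. Hence $R(x,z)\le2n^{3/2}$.

Let $\Gamma_0$ be the graph on $V$ formed by the edges of $G$ that have a
nonlarge endpoint, together with a \emph{link} from each large noncenter
to its center. Choose a minimal set $\cT$ of edges of $G$ such that
$\Gamma=\Gamma_0+\cT$ is connected. Every $e\in\cT$ is a bridge of
$\Gamma$ with two large endpoints. Let $S_e$ be its side not containing
$z_1$, and write $e=u_ev_e$ with $v_e\in S_e$. The vertices $v_e$ lie in
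distinct components of $\Gamma_0$, none of which contains $z_1$. Therefore
\begin{equation}
 d_{u_e}\le d_{z_1},\qquad \sum_{e\in\cT}d_{v_e}\le\Lambda-d_{z_1}.
 \label{eq:degree-budget}
\end{equation}

Consider a shortest $x$--$y$ path in $\Gamma$. It uses $e\in\cT$ exactly
when $S_e$ separates $x$ and $y$. Its nonlarge vertices have the same
neighbors in $\Gamma$ as in $G$, so their degrees sum to at most $3n$.
It contains at most three vertices assigned to any one center, so the
$G$-degrees of its large vertices sum to at most $3\Lambda$. Consequently
its edges with no large endpoint have total resistance at most $3n\Delta$,
and those with exactly one have total resistance at most $6\Lambda\Delta$.
It has at most $2k$ links. By the triangle inequality,
\eqref{eq:tree-metric} holds with $r_e=d_{u_e}d_{v_e}$ and
$\delta=O(n^{11/6})$. If $\cT$ is empty, this gives $K=O(n^{17/6})$.
Otherwise \eqref{eq:tree-kemeny} and \eqref{eq:degree-budget} give
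\begin{equation}
 K-O(n^{17/6})
 \le\sum_{e\in\cT}d_{u_e}d_{v_e}\frac{m(S_e)\,m(V\setminus S_e)}M
 \le\frac M4\,d_{z_1}(\Lambda-d_{z_1})\le\frac{n\Lambda^2}{16}.
 \label{eq:bd-chain}
\end{equation}
This proves the first assertion.

Suppose now that $K\ge(1/16-o(1))n^3$, so that each inequality in
\eqref{eq:bd-chain} is asymptotically tight. Then $M=(1-o(1))n$, and both
$d_{z_1}$ and $\sum_ed_{v_e}$ equal $(1/2+o(1))n$. Moreover, all but
$o(n)$ of the last sum comes from a set $\cT'\subset\cT$ on which,
uniformly,
\[
 d_{u_e}=(1/2+o(1))n,\qquad m(S_e)=(1/2+o(1))n.
\]
A nonleaf has mass at most $1/2$, so $G$ has only $o(n)$ nonleaves. Thus a
vertex of degree $(1/2+o(1))n$ has $(1/2+o(1))n$ pendant leaves. They lie
in its component of $\Gamma_0$.

If $e,f\in\cT'$ were distinct, then $S_e$ and $S_f$ would be disjoint or
nested. In the first case, these sets and the leaves at $z_1$ have total
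mass $(3/2+o(1))n$, which exceeds $M$. If $S_f\subset S_e$, then
$S_e\setminus S_f$ contains $u_f$ and its leaves, although its mass is
$o(n)$. Hence $\cT'$ is a single edge, and both of its endpoints have
degree $(1/2+o(1))n$.
\end{proof}

\section{Graphs with two hubs}
\label{sec:hubs}

In this section the rule is birth--death updating, and $G$ runs through a
sequence of graphs with
\begin{equation}
 \theta(G)\ge(1/16-o(1))n^3.
 \label{eq:near-extremal}
\end{equation}
Theorem~\ref{thm:trace} and Proposition~\ref{prop:bd} supply adjacent
vertices $u,v$, called the hubs, with $\ell_u$ and $\ell_v$ pendant leaves,
where $\ell_u,\ell_v=(1/2+o(1))n$. Let $W$ be the set of all other
vertices, and put $w=|W|=o(n)$. Then $G$ is a double star exactly when
$w=0$.

\subsection{The cost of an additional vertex}

\begin{lemma}
\label{lem:defect}
For large $n$ the edge $uv$ is a bridge, and
\[
 \theta(G)\le\frac{n^3}{16}+o(n^2)-\Bigl(\frac1{32}-o(1)\Bigr)n^2w.
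\]
\end{lemma}

\begin{proof}
All neighbors of a vertex of $W$ lie in $W\cup\{u,v\}$. On a shortest path
in $G$ or in $G-uv$, the degrees of the vertices of $W$ therefore sum to
at most $3(w+2)$. It follows that
\begin{equation}
 \text{every vertex is joined to a hub by a path of resistance at most }
 3n(w+2).
 \label{eq:to-hub}
\end{equation}
A leaf at $u$ has mass $1$ and resistance $d_u$ to $\{u,v\}$.
By Lemma~\ref{lem:two-boundary},
\begin{equation}
 K'\le K-Z_{u,v}\le\ell_ud_u+\ell_vd_v+3nw(w+2)
 =\frac{n^2}2+o\bigl(n^2(w+1)\bigr).
 \label{eq:remainder}
\end{equation}
This is $o(n^3)$. Since $K\ge\theta$, we obtain
$1/\lambda_2\ge Z_{u,v}\ge(1/16-o(1))n^3$, and hence $\lambda_2K'=o(1)$.
If $G-uv$ were connected, a shortest $u$--$v$ path in it would have
resistance at most $6n(w+2)=o(n^2)$. This contradicts
$Z_{u,v}\le nR(u,v)/4$, so $uv$ is a bridge.

Let $w_1$ vertices of $W$ be adjacent to a hub, and put $w_2=w-w_1$. The
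former are not leaves, and none is adjacent to both hubs. Thus
\[
 d_u+d_v=n-w_2,\qquad M\le n-2-w_1/2+O(1/n),
\]
and
\begin{equation}
 Z_{u,v}\le\frac{d_ud_vM}4
 \le\frac{n^2(n-2)}{16}
   -(1-o(1))\frac{n^2}{16}\Bigl(\frac{w_1}2+2w_2\Bigr)+O(n).
 \label{eq:Z-defect}
\end{equation}

A function with sum zero that is supported on the leaves at $u$ is an
eigenfunction of $L$ with eigenvalue $1/d_u$, and likewise at $v$. These
eigenvalues exceed $\lambda_2$, so
\[
 K'\ge(\ell_u-1)d_u+(\ell_v-1)d_v=(1/2-o(1))n^2.
\]
The second inequality in \eqref{eq:trace} now gives
\[
 \theta\le K-(3/4-o(1))K'\le K-(3/8-o(1))n^2.
\]
Insert the bound on $K$ from \eqref{eq:remainder} and
\eqref{eq:Z-defect}. The coefficients of $n^2$ that do not involve $w$
add up to $-1/8+1/2-3/8=0$.
\end{proof}

\subsection{Comparing double stars}

\begin{lemma}
\label{lem:double-star}
One has $\theta(D_n)=n^3/16+O(n)$. If $G\not\cong D_n$ is a double star
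with hub degrees $(1/2+o(1))n$, then $\theta(G)\le\theta(D_n)-n/4$ for
large $n$.
\end{lemma}

\begin{proof}
Put $\epsilon=1/n$, $d_u=an$, and $d_v=bn$, so that $a+b=1$. Let $x,x'$
denote distinct leaves at $u$, and $y,y'$ distinct leaves at $v$. A lineage
jumps to $u$ from any neighbor at rate $\epsilon/a$, to $v$ at rate
$\epsilon/b$, and from a hub to each of its leaves at rate $1$.
We seek a symmetric solution of $L_2F=\epsilon^3\nu F$ of the form
\begin{gather*}
 F(x,y)=1,\quad F(u,y)=1-\epsilon^2\xi,\quad
 F(x,v)=1-\epsilon^2\bar\xi,\quad F(u,v)=1-\epsilon^2\zeta,\\
 F(x,x')=\epsilon\alpha,\quad F(x,u)=\epsilon\beta,\quad
 F(y,y')=\epsilon\bar\alpha,\quad F(y,v)=\epsilon\bar\beta.
\end{gather*}
The equations at $(x,x')$, $(x,u)$, $(u,y)$, $(u,v)$, and $(x,y)$ are,
after substituting the first into the second,
\begin{align*}
 \beta&=\alpha-\tfrac12\epsilon^2a\nu\alpha,\\
 (1+\epsilon/a+\epsilon/b-\epsilon^3\nu)\beta
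   &=(1-\epsilon^2\bar\xi)/b+\tfrac12\epsilon(a-2\epsilon)a\nu\alpha,\\
 (a-\epsilon)\xi&=(1-\epsilon\bar\beta)/b
   +\epsilon^2\bigl((\zeta-2\xi)/b-\nu(1-\epsilon^2\xi)\bigr),\\
 (a-\epsilon)(\zeta-\bar\xi)+(b-\epsilon)(\zeta-\xi)
   &=(1/a+1/b-\epsilon^2\nu)(1-\epsilon^2\zeta),\\
 \nu&=\xi/a+\bar\xi/b.
\end{align*}
The remaining three equations come from the first three by exchanging $a$
with $b$ and barred with unbarred variables, keeping $\zeta$ and $\nu$.

At $\epsilon=0$ these eight equations form a triangular linear system with
nonzero diagonal. Its solution is
\[
 \alpha=\beta=\frac1b,\quad \bar\alpha=\bar\beta=\frac1a,\quad
 \xi=\bar\xi=\frac1{ab},\quad \zeta=\frac2{ab},\quad \nu=\frac1{a^2b^2}.
\]
By the implicit function theorem, it extends to a locally unique analytic
solution near $(\epsilon,a)=(0,1/2)$. For small $\epsilon>0$ the function
$F$ is positive off the diagonal. It is then not orthogonal to $\varphi$,
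so $\mu=\epsilon^3\nu$.

Since $\bar\beta=1/a+O(\epsilon)$, the third equation gives
$\xi=1/(ab)+O(\epsilon^2)$, and the same holds for $\bar\xi$. Therefore
$\theta=n^3\Psi(\epsilon,a)$, where $\Psi=1/\nu$ is analytic and
\[
 \Psi(\epsilon,a)=a^2(1-a)^2+O(\epsilon^2).
\]
This proves the first assertion. Uniqueness gives
$\Psi(\epsilon,a)=\Psi(\epsilon,1-a)$. Also $\partial_a^2\Psi(0,1/2)=-1$,
so $\partial_a^2\Psi\le-1/2$ nearby. Hence $\Psi+(a-1/2)^2/4$ is
nonincreasing in $|a-1/2|$ there. Passing from $D_n$ to another double
star increases $(a-1/2)^2$ by at least $n^{-2}$, which proves the second
assertion.
\end{proof}

\subsection{The prefactor}

To compare tails at times of order $n^4$, we must replace the constant in
Proposition~\ref{prop:tail} by a number close to one.

\begin{proposition}
\label{prop:prefactor}
Put $\kappa=(w+1)/n$. Uniformly in $t\ge0$,
\[
 \PP(\sigma>t)\le(1+O(\kappa))e^{-\mu t}.
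\]
\end{proposition}

\begin{proof}
Let $A\ni u$ and $B\ni v$ be the sides of the bridge. Each has
$(1/2+o(1))n$ vertices and stationary measure $1/2+o(1)$. A \emph{side
walk} is the walk obtained by setting $c_{uv}=0$ and keeping all other
weights. Its stationary laws are $\pi^A=\pi(\cdot\mid A)$ and
$\pi^B=\pi(\cdot\mid B)$. Put $H_0=12\kappa n^3$ and $t_0=3H_0$. By
\eqref{eq:to-hub}, $MR(x,y)\le H_0$ for $x,y$ on the same side, so
Lemma~\ref{lem:meeting} applies to side walks with $H=H_0$. By
\eqref{eq:near-extremal}, $\mu t_0=O(\kappa)$.

A walk may be coupled to agree with a side walk until it first crosses the
bridge. By \eqref{eq:hitting}, a side walk in $A$ spends expected time at
most $\pi^A_u(t+H_0)$ at $u$ during $[0,t]$. If it starts from $\pi^A$,
the expected time is $\pi^A_ut$. Here $\pi^A_u=O(n^{-2})$, and the crossing
rate from $u$ is $O(1/n)$. Thus a walk crosses by time $t_0$ with
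probability $O(\kappa)$. From $\pi^A$ or $\pi^B$, it crosses by time
$\delta H_0$ with probability $O(\delta\kappa)$.

\smallskip
\emph{Two lineages.}
Let $f\ge0$ be symmetric and vanish on the diagonal. Write $\same(f)$ for
its maximum over pairs on the same side, and $\osc(f)$ for its oscillation
on $A\times B$. Two side walks on the same side meet by time $t_0$ with
probability at least $1/4$. For a starting pair in $A\times B$, the joint
law at time $t_0$ dominates $\frac14\pi^A\otimes\pi^B$. Consequently
\begin{equation}
 \begin{aligned}
 \same(e^{-t_0L_2}f)&\le\tfrac34\same(f)+O(\kappa)\max f,\\
 \osc(e^{-t_0L_2}f)&\le\tfrac34\osc(f)+O(\kappa)\max f.
 \end{aligned}
 \label{eq:contraction}
\end{equation}
Taking $f=\varphi$ gives $\same(\varphi)=O(\kappa)$ and
$\osc(\varphi)=O(\kappa)$. Hence $\varphi=1_\Omega+O(\kappa)$, where
$\Omega=(A\times B)\cup(B\times A)$.

Let $g_t=e^{\mu t}e^{-tL_2}1$ and $g_*=\sup_t\max g_t$. Then
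$1\le g_*<\infty$ by the spectral theorem. For $t\le t_0$ we have
$\same(g_t)\le1+O(\kappa)$ and $\osc(g_t)=O(\kappa)$. Since
$\frac34e^{\mu t_0}\le\frac45$ for large $n$, iterating
\eqref{eq:contraction} gives, for all $t$,
\[
 \same(g_t)\le1+O(\kappa)g_*,\qquad \osc(g_t)=O(\kappa)g_*.
\]
Furthermore $\langle\varphi,g_t\rangle=\langle\varphi,1\rangle$, and
$\Omega$ has measure $1/2+o(1)$. It follows that
\[
 \min_\Omega g_t\le
 \frac{\langle\varphi,1\rangle}{\langle\varphi,1_\Omega\rangle}
 =1+O(\kappa).
\]
Altogether $g_*\le1+O(\kappa)g_*$, so $g_*=1+O(\kappa)$. By definition,
any two lineages stay apart until time $t$ with probability at most
$g_*e^{-\mu t}$.

\smallskip
\emph{Reduction to two lineages.}
Let $\sigma_2$ be the first time that $N_t\le2$. We show that
$\EE\sigma_2=O(H_0)$.

For $f=p_t(x,\cdot)/\pi$, the spectral expansion gives $f(x)\ge1$ and
\[
 \cE(f)=\sum_i\lambda_ie^{-2\lambda_it}\psi_i(x)^2\le f(x)/t.
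\]
If $y$ is on the side of $x$ and $t\ge4H_0$, then
$|f(x)-f(y)|^2\le H_0\cE(f)\le f(x)/4$, and so $f(y)\ge1/2$. At such
times, the law of a walk started in $A$ therefore dominates $\pi^A/5$.
The same holds for $B$.

Apply Lemma~\ref{lem:deletion} with intervals $I_j\subset[4H_0,8H_0]$ of
length $\delta_jH_0$, where $\delta_j=2^{-j/2}$. Label the walks so that,
in each complete $B_j$ with $j\ge1$, at least a quarter start on each
side. A trajectory spends at least half of $I_j$ on one side, say $A$. By
Lemma~\ref{lem:meeting}(2) and the crossing estimate, each walk started in
$A$ meets it during $I_j$ with probability at least
\[
 \tfrac15\bigl(1-e^{-\delta_j/2}-O(\delta_j\kappa)\bigr)\ge\delta_j/25.
\]
We may thus take $\rho_0=1$ and $\rho_j=\exp(-2^{j/2}/100)$ for $j\ge1$.
This gives $\EE N_{8H_0}=O(1)$.

While at least three lineages remain, two are on the same side. They meet
within time $t_0$ with probability at least $1/4-O(\kappa)\ge1/5$. Hence
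$\EE\sigma_2\le8H_0+5t_0\,\EE N_{8H_0}=O(H_0)$.

By monotonicity, the mean time to reach at most two lineages from any
subset of $V$ is at most $\EE\sigma_2$. The Markov property then gives
$\EE\sigma_2^k\le k!\,(\EE\sigma_2)^k$, and so
$\EE e^{\mu\sigma_2}\le(1-\mu\EE\sigma_2)^{-1}=1+O(\kappa)$. Finally, the
strong Markov property at $\sigma_2$ yields
\[
 \PP(\sigma>t)\le g_*\,\EE e^{-\mu(t-\sigma_2)}
 \le(1+O(\kappa))e^{-\mu t}.\qedhere
\]
\end{proof}

\section{The extremal comparison}
\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By Lemma~\ref{lem:duality}, $1/\gamma(G)=n\theta(G)$.
Theorem~\ref{thm:trace}, Lemma~\ref{lem:db}, and
Proposition~\ref{prop:bd} give $\theta\le(1/c+o(1))n^3$ for every graph.
Lemmas~\ref{lem:db} and~\ref{lem:double-star} show that the stated families
attain this bound. Thus $\gamma_n=(c+o(1))n^{-4}$, and the lower bound on
the tail follows from Lemma~\ref{lem:duality}.

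For $s\ge42n^4$ and large $n$ we have $\eta_s\le1/n$. Apply
\eqref{eq:poisson} and Proposition~\ref{prop:tail} with $H=3n^3$, as
permitted by \eqref{eq:H-cubic}. This gives
\begin{equation}
 \PP_G(T>s)\le2C_0\exp\bigl(-\gamma(G)((1-1/n)s-21n^4)\bigr).
 \label{eq:discrete-tail}
\end{equation}
Replace $\gamma(G)$ by $\gamma_n$ and use $\gamma_nn^4=O(1)$. Smaller
values of $s$ are covered by enlarging $C$. Summing the two tail bounds
gives the order of the mean, and inverting them gives the formula for
$t_\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $\gamma_D=\gamma(D_n)$. Lemma~\ref{lem:double-star} gives
$1/\gamma_D=n^4/16+O(n^2)$. Consider any sequence of graphs
$G\not\cong D_n$ satisfying \eqref{eq:near-extremal}. By
Lemmas~\ref{lem:defect} and~\ref{lem:double-star}, for large $n$,
\begin{equation}
 \gamma(G)\ge(1+\delta)\gamma_D,\qquad
 \delta=\begin{cases}w/(3n)&\text{if }w\ge1,\\
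                     n^{-2}&\text{if }w=0.\end{cases}
 \label{eq:rate-gain}
\end{equation}
If (1) failed for infinitely many $n$, the counterexamples would satisfy
\eqref{eq:near-extremal} and violate \eqref{eq:rate-gain}. This proves (1).

Suppose that (2) fails for every $C$. Then there is a sequence of pairs
$(G,s)$ with $n\to\infty$ and $\PP_G(T>s)\ge\PP_{D_n}(T>s)$, along which
one of the following holds: $G$ is not a double star and $s/n^4\to\infty$,
or $G\not\cong D_n$ is a double star and $s/n^5\to\infty$.
Lemma~\ref{lem:duality} gives
\begin{equation}
 \log\PP_G(T>s)\ge s\log(1-\gamma_D)\ge-(1+\gamma_D)\gamma_Ds.
 \label{eq:tail-lower}
\end{equation}
Comparison with \eqref{eq:discrete-tail} shows that
$\gamma(G)\le(1+o(1))\gamma_D$. Hence \eqref{eq:near-extremal} holds, and
so does \eqref{eq:rate-gain}. By \eqref{eq:poisson} and
Proposition~\ref{prop:prefactor},
\[
 \log\PP_G(T>s)\le O(\kappa)-(1+\delta)(1-\eta_s)\gamma_Ds.
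\]
In both cases $\eta_s+\gamma_D=o(\delta)$. Together with
\eqref{eq:tail-lower}, this gives $\delta\gamma_Ds=O(\kappa)$. If $w\ge1$,
it follows that $s=O(n^4)$. If $w=0$, it follows that $s=O(n^5)$. Either
conclusion contradicts the choice of the sequence.

Finally, if $\varepsilon$ is below a suitable absolute constant, then
$s=t_\varepsilon(D_n)$ is at least $Cn^4$ by Lemma~\ref{lem:duality}.
By (2), every graph that is not a double star has $\PP_G(T>s)<\varepsilon$,
and therefore $t_\varepsilon(G)\le t_\varepsilon(D_n)$.
\end{proof}

\section{Further questions}
\label{sec:further}

The main remaining question is whether
$\max_G\EE_GT=(1+o(1))n^4/c$, with $c$ as in Theorem~\ref{thm:tail}.
That theorem gives the lower bound. Its upper bound loses a constant
factor during the first $O(n^4)$ steps, when a graph with several weakly
joined parts may still carry more than two lineages.

For $Cn^4\le s<Cn^5$, Theorem~\ref{thm:exact} does not show that the
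extremal double star is balanced. This would require a finer comparison of
prefactors than Proposition~\ref{prop:prefactor} provides.

Under death--birth updating we have proved only that barbells are
asymptotically extremal. An exact result would have to detect a single
missing clique edge, which changes $Z_{u,v}$ by an amount of order $n$.
The upper and lower bounds in Theorem~\ref{thm:trace} differ by order
$n^2$ on a barbell, so a sharper estimate is needed there.

\end{document}
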